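# Conserving and Electron-Hole Symmetric Theory of Disordered Electrons: The Coherent Potential and Its Cluster Extensions

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Charge transport in a solid with static impurities is governed by an averaged two-particle Green function that can be evaluated only approximately. To be reliable at long times and distances, an approximation should respect three exact properties: causality of the self-energy, the Ward identity, and invariance under the reversal of a single electron line. Following Ref. [1], we call the last property electron-hole symmetry. The Ward identity protects the diffusion pole, and the symmetry turns that pole into the Cooper pole of coherent backscattering.

The coherent potential approximation (CPA) of Soven and Taylor [2] is causal [3], and Velický [4] supplied it with a conserving vertex. This vertex is not electron-hole symmetric. Adding the maximally crossed diagrams restores the symmetry but violates the Ward identity of Vollhardt and Wölfle [5]. The diagrams compensating this violation at weak disorder were identified by Hikami [6] and analyzed further in Refs. [7,8]. Cluster theories [9,10] extended CPA causally, without addressing the two-particle symmetry.

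At arbitrary disorder strength the two requirements have been met separately. Janiš and Kolorenč constructed a symmetric parquet theory that is not conserving [11]. They later found a correction that makes an approximate irreducible vertex conserving [12], but it does not enforce the symmetry. The review [1], which culminates in this correction, concludes that nonlocal mean-field response functions lose one property or the other.

The conflict has also been regarded as one of principle. Reference [13] asserts that no electron-hole symmetric theory with a diffusion pole of full weight can be both causal and conserving. Suslov [14] disputed this line of argument. For interacting particles, diagrammatic theories short of the exact one cannot be both conserving and crossing symmetric [15]. A periodically repeated random cell obeys all the identities, but it is a crystal with ballistic transport. A proof of diffusion in the exact three-dimensional model at weak disorder has recently been proposed [16], but it gives no formula for the vertex. To our knowledge, no approximation with diffusive transport has been shown to have all three properties exactly.

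We show here that the conflict can always be removed for the Anderson model on the hypercubic lattice. We construct an explicit linear map that makes any conserving approximation electron-hole symmetric, provided it respects the lattice symmetry and reciprocity. The map changes neither the self-energy nor the electromagnetic response, and it preserves the order of accuracy (Theorem 1). Applied to CPA, it gives a causal and conserving theory with both the diffusion and the Cooper pole at full weight, which is a counterexample to the assertion of Ref. [13] (Theorem 2). Applied to clusters, it gives consistent approximations with non-negative conductivity that converge to the exact solution at complex energies (Theorem 3).

## 2 Two-particle Green functions of the disordered Fermi gas

### 2.1 Lattice model and reversal of electron lines

We consider $H=W+V$ on $\mathbb Z^d$. The hopping is $W_{ij}=-t$ for nearest neighbors $i\sim j$ and zero otherwise. The site potentials $V_i$ are real, bounded, independent and identically distributed. Distances $|i-j|$ are counted in lattice steps, and $\int_{\mathbf k}$ is the normalized integral over the Brillouin zone.

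Let $\mathbb G(z)=(z-H)^{-1}$. We fix non-real energies $z_1,z_2$ and put $\omega=z_1-z_2$. The averaged propagators and self-energies at these energies are $G_{1,2}$ and $\Sigma_{1,2}$. The exact two-particle Green function is

$$K^{ex}(ab|a'b')=\big\langle \mathbb G_{ab}(z_1)\,\mathbb G_{b'a'}(z_2)\big\rangle_{av}. \tag{1}$$

We call a function $K$ of four sites *admissible* if it is invariant under the space group of the lattice and is reciprocal, that is, unchanged when both lines are reversed:

$$K(ab|a'b')=K(ba|b'a'). \tag{2}$$

The CPA ladder is admissible. So is the Green function of Ref. [12], wherever it exists, if it is built from a reciprocal vertex with the lattice symmetry.

Electron-hole symmetry is the stronger demand that one line may be reversed alone:

$$K=K^\times,\qquad K^\times(ab|a'b')\equiv K(ab|b'a'). \tag{3}$$

The exact function obeys it because $\mathbb G_{ab}=\mathbb G_{ba}$.

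We introduce momenta and the full vertex $\Gamma$ by

$$K(ab|a'b')=\int_{\mathbf k\mathbf k'\mathbf q}e^{i[(\mathbf k+\mathbf q)\cdot a-(\mathbf k'+\mathbf q)\cdot b-\mathbf k\cdot a'+\mathbf k'\cdot b']}K_{\mathbf k\mathbf k'}(\mathbf q),$$

$$K_{\mathbf k\mathbf k'}(\mathbf q)=P_{\mathbf k}\big[\delta_{\mathbf k\mathbf k'}+\Gamma_{\mathbf k\mathbf k'}(\mathbf q)P_{\mathbf k'}\big],\qquad P_{\mathbf k}=G_1(\mathbf k+\mathbf q)G_2(\mathbf k), \tag{4}$$

where $\delta_{\mathbf k\mathbf k'}$ is the unit kernel. Equation (3) then becomes $\Gamma_{\mathbf k\mathbf k'}(\mathbf q)=\Gamma_{-\mathbf k',-\mathbf k}(\mathbf q+\mathbf k+\mathbf k')$, the form used in Ref. [1].

### 2.2 Continuity equation and Ward identity

An electromagnetic field couples to site densities and bond currents. It therefore probes $K$ only through the *density and current vertices*

$$\rho_{aa'}(j)=K(aj|a'j),\qquad J_{aa'}(n,j)=K(an|a'j)-K(aj|a'n),\quad n\sim j. \tag{5}$$

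They determine the conductivity and the electron-hole correlation function

$$\Phi(\mathbf q)=\int_{\mathbf k\mathbf k'}K_{\mathbf k\mathbf k'}(\mathbf q)=\sum_r e^{i\mathbf q\cdot r}\rho_{00}(r).$$

Multiply $[\mathbb G(z_1)(z_1-H)]_{aj}=\delta_{aj}$ from the right by $\mathbb G_{ja'}(z_2)$. Multiply $[(z_2-H)\mathbb G(z_2)]_{ja'}=\delta_{ja'}$ from the left by $\mathbb G_{aj}(z_1)$. The potential $V_j$ cancels in the difference, and averaging gives

$$\omega\rho_{aa'}(j)+t\sum_{n\sim j}J_{aa'}(n,j)=\delta_{aj}G_2(j-a')-\delta_{a'j}G_1(a-j). \tag{6}$$

We call an approximation *conserving* if it satisfies this continuity equation. In momentum space it reads

$$\int_{\mathbf k'}K_{\mathbf k\mathbf k'}(\mathbf q)\,(\omega-\Delta\epsilon_{\mathbf k'})=-\Delta G_{\mathbf k}. \tag{7}$$

Here $\Delta G_{\mathbf k}=G_1(\mathbf k+\mathbf q)-G_2(\mathbf k)$. The differences $\Delta\Sigma_{\mathbf k}$ of the self-energy and $\Delta\epsilon_{\mathbf k}$ of the dispersion are defined likewise.

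The irreducible vertex $\Lambda$ is defined by the Bethe-Salpeter equation $K^{-1}=P^{-1}-\Lambda$ at fixed $\mathbf q$. We apply $K^{-1}$ to Eq. (7) and use $\Delta G_{\mathbf k}/P_{\mathbf k}=\Delta\Sigma_{\mathbf k}-\omega+\Delta\epsilon_{\mathbf k}$. The result is

$$\Delta\Sigma_{\mathbf k}=\int_{\mathbf k'}\Lambda_{\mathbf k\mathbf k'}(\mathbf q)\,\Delta G_{\mathbf k'}. \tag{8}$$

Thus Eq. (6) is equivalent to the full dynamical Vollhardt-Wölfle identity wherever $\Lambda$ exists.

We work with $K$ because Eqs. (3) and (6) are both linear in $K$, whereas Eq. (3) is nonlinear in $\Lambda$.

## 3 Making conserving approximations electron-hole symmetric

### 3.1 Reduction to four-site problems

Given an admissible $K$, we look for a symmetric function $S$ with exactly the same density and current vertices. If $K$ satisfies Eq. (6), then so does $S$.

A symmetric function depends only on the *state* $[ab|a'b']$, by which we mean an ordered pair of unordered pairs of sites. The conditions on $S$ are

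$$S[aj|a'j]=\rho_{aa'}(j), \tag{9}$$

$$S[an|a'j]-S[aj|a'n]=J_{aa'}(n,j),\qquad n\sim j, \tag{10}$$

with the right-hand sides evaluated from $K$. One state can occur in several of these equations, so their consistency has to be proved.

Equation (9) *pins* the value of each state whose two pairs share a site. The shared site is unique except in $[ab|ab]$. There the two possible values, $K(ab|ab)$ and $K(ba|ba)$, agree by reciprocity.

Equation (10) *links* two states that differ by an exchange of neighboring sites between the pairs, and it prescribes the increment of $S$ along the link. The two states determine $a,a',n,j$ uniquely. The increment changes sign when the link is reversed.

Linked states contain the same four sites, counted with multiplicity. The infinite system (9), (10) therefore splits into independent problems with at most six unknowns each.

### 3.2 Solvability of the four-site problems

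We begin with repeated sites. A link with $a=a'$ joins two pinned states. Its increment is the difference of their pinned values, because $K(an|aj)=K(na|ja)=\rho_{nj}(a)$. Such links are always consistent, and they are the only links for the site sets $\{a,a,a,a\}$ and $\{a,a,a,b\}$.

For $\{a,a,b,b\}$ the state $[ab|ab]$ is pinned. Each of $[aa|bb]$ and $[bb|aa]$ has at most one link, so no conflict arises.

For $\{a,a,b,c\}$ the states $[ab|ac]$ and $[ac|ab]$ are pinned, and a link between them is of the consistent type just described. The other two states are not linked to each other. If $a\sim b$, Eqs. (2), (9) and (10) give

$$\begin{aligned}S[aa|bc]&=K(aa|bc)+(K-K^\times)(ab|ac),\\ S[bc|aa]&=K(bc|aa)+(K-K^\times)(ac|ab).\end{aligned}\tag{11}$$

If $a\sim c$, they give the same formulas with $b$ and $c$ interchanged. When both bonds are present, a lattice reflection fixes $a$ and exchanges $b$ with $c$. The two prescriptions then coincide, because $K$ is invariant.

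We now take four distinct sites. No state is pinned, so Eq. (10) is solvable precisely when the increments add up to zero around every closed loop of links. We label a state by its first pair. The links then describe two hard-core particles hopping on the four sites, a graph familiar from quantum statistics on networks [17]. The lattice has no triangles, so the bonds among the four sites form one of the following patterns.

*(i) No bond, one bond, or two bonds with a common site.* The links form disjoint paths. There is no loop.

*(ii) Two disjoint bonds, or a chain of three bonds.* There is exactly one loop. It is generated by the two disjoint bonds $a\sim a'$ and $b\sim b'$:

$$[ab|a'b']\to[ab'|a'b]\to[a'b'|ab]\to[a'b|ab']\to[ab|a'b']. \tag{12}$$

Each increment equals the difference of $K$ between consecutive arguments, ordered as written. For the first and third step this is the definition (5). For the second step reciprocity gives

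$$J_{b'b}(a',a)=K(b'a'|ba)-K(b'a|ba')=K(a'b'|ab)-K(ab'|a'b),$$

and the fourth step is the same with primed and unprimed sites interchanged. The sum telescopes to zero.

*(iii) A star with center $o$ and end points $a,b,c$.* The links form a single hexagon,

$$oa\to ab\to ob\to bc\to oc\to ac\to oa. \tag{13}$$

There is always a lattice reflection that fixes $o$ and one end point and exchanges the other two. If two end points are opposite, we reflect their axis. Otherwise the three lie on different axes, and we interchange two of these axes with suitable signs.

This reflection preserves the increments and reverses the orientation of the hexagon. The sum around the hexagon equals its own negative and therefore vanishes.

*(iv) A plaquette with corners $1,2,3,4$ in cyclic order.* Each of the four sides $12,23,34,41$ is linked to both diagonals $13$ and $24$. There are no other links. We need the total increment along $13\to\text{side}\to24$ to be the same for all four sides.

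The reflections in the two diagonals leave the states $13$ and $24$ fixed, and together they permute the sides transitively. The four totals are therefore equal.

This exhausts the possibilities, so Eqs. (9) and (10) are solvable for every admissible $K$. The general solution has one free additive constant on each connected set of states that contains no pinned state.

### 3.3 The symmetric Green function and its accuracy

We fix the free constants so that the long-range parts of both $K$ and $K^\times$ are retained. Define

$$\ell=|a-a'|+|b-b'|,\qquad \ell^\times=|a-b'|+|b-a'|,$$

$$F[ab|a'b']=\begin{cases}K(ab|a'b'),&\ell<\ell^\times,\\ \tfrac12(K+K^\times)(ab|a'b'),&\ell=\ell^\times,\\ K^\times(ab|a'b'),&\ell>\ell^\times.\end{cases}\tag{14}$$

Reversing either line exchanges $\ell$ with $\ell^\times$ and $K$ with $K^\times$. Hence $F$ is a function of the state.

On a connected set $\mathcal C$ without pinned states we require $S$ and $F$ to have the same mean. Explicitly,

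$$S[\alpha]=\frac1{|\mathcal C|}\sum_{\beta\in\mathcal C}\big(F[\beta]+I(\beta\to\alpha)\big), \tag{15}$$

where $I(\beta\to\alpha)$ is the sum of the increments along any path of links. Equations (9), (11) and (15) define a linear map $K\mapsto S=\mathcal SK$. Its coefficients are rational numbers independent of energy and disorder. It commutes with the lattice symmetries. If $K$ is already symmetric, then $F=K$ solves Eqs. (9) and (10), so that $\mathcal SK=K$.

We next bound the map. Let $\varrho$ be the largest distance between the four sites. Every element of $K$ used in the construction satisfies

$$\ell^\times\ge\varrho-1. \tag{16}$$

Indeed, the elements entering Eq. (5) have $|b-b'|\le1$. The path $a,b',b,a'$ then visits all four sites and has length at most $\ell^\times+1$. The elements entering Eq. (14) have $\ell\le\ell^\times$. The closed path $a,a',b,b',a$ then has length at most $2\ell^\times$, whence $\varrho\le\ell^\times$.

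Let $m$ be the maximum of $|K|$ over those arrangements of the four sites that obey Eq. (16). Each increment is at most $2m$ in modulus. In the graphs of Sec. 3.2, any two connected states are at most four links apart. Therefore

$$|\mathcal SK(ab|a'b')|\le 9m. \tag{17}$$

Finally, $\mathcal SK-K^{ex}=\mathcal S(K-K^{ex})$, so Eq. (17) also bounds the error. We have proved the following.

**Theorem 1.** *In any dimension and for any admissible $K$, the function $\mathcal SK$ is admissible and electron-hole symmetric, and it has the same density and current vertices as $K$. If $K$ is conserving, then $\mathcal SK$ is conserving with the same self-energy. The error of $\mathcal SK$ on any four sites is at most nine times the largest error of $K$ on those sites.*

In particular, the theory of Refs. [1,12] can be made symmetric while its conductivity and diffusion constant, including their weak-localization corrections, stay unchanged. Moreover, the Cooper-channel correlation function $\sum_re^{i\mathbf q\cdot r}S(0r|r0)$ equals $\Phi(\mathbf q)$. A diffusion pole of $K$ is thus always accompanied in $S$ by a Cooper pole of the same weight.

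## 4 Diffusion and Cooper poles with the coherent potential

### 4.1 Low-energy asymptotics of the ladder

Let $\Sigma(z)$ be the CPA self-energy and let $g_{1,2}$ be the local propagators. The CPA two-particle function $K^{CPA}$ has the vertex [4]

$$\Gamma^0(\mathbf q)=\frac{\lambda}{1-\lambda\chi(\mathbf q)},\qquad \lambda=\frac{\Sigma_1-\Sigma_2}{g_1-g_2},\qquad \chi(\mathbf q)=\int_{\mathbf k}P_{\mathbf k}. \tag{18}$$

It is conserving, since $\Lambda=\lambda$ satisfies Eq. (8). It is also the exact two-particle function of a Hermitian model [18], described in Sec. 5. Hence $\Phi=\chi/(1-\lambda\chi)$ is finite, and $1-\lambda\chi\ne0$, for $\Im z_1>0>\Im z_2$.

We call a real energy $E$ *regular* if $\Sigma(z)$ extends continuously from above to a real neighborhood of $E$ and $s=-\Im\Sigma(E+i0)>0$. The density of states $n_F$ is then positive.

For example, $E=0$ is regular for the semicircular distribution of any variance $w^2$. There the CPA equation is $\Sigma=w^2g$. At $z=0$ it is solved by $\Sigma=-is$, where $s>0$ is the root of $w^2\int_{\mathbf k}(s^2+\epsilon_{\mathbf k}^2)^{-1}=1$. The solution continues analytically around $z=0$, because $w^2|\int_{\mathbf k}G^2|<w^2\int_{\mathbf k}|G|^2=1$.

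Fix a regular energy and set $z_{1,2}=E\pm\omega/2$ with $\Im\omega\ge0$. The CPA diffusion pole is well known, but we need a bound on it throughout the Brillouin zone. Below, $c$ and $\kappa$ denote positive constants independent of small $\omega$.

Since $s>0$, the propagators are analytic in a complex strip around real momenta, and $|G_{1,2}(r)|\le ce^{-2\kappa|r|}$. Using $\chi(\mathbf 0)=(g_2-g_1)/(\omega-\Delta\Sigma)$ we find

$$\begin{aligned}1-\lambda\chi(\mathbf q)&=\frac{\omega}{\omega-\Delta\Sigma}+\lambda\sum_rG_1(r)G_2(r)(1-\cos\mathbf q\cdot r)\\&=\frac{-i\omega}{2s}+B(\mathbf q)+o(1)\,(|\omega|+q^2)\end{aligned}\tag{19}$$

as $\omega\to0$, uniformly in $\mathbf q$. Here

$$B(\mathbf q)=\frac{s}{\pi n_F}\sum_r|G(r)|^2(1-\cos\mathbf q\cdot r),$$

with $G$ taken at $E+i0$.

The nearest-neighbor element of $G$ is nonzero. Otherwise the Dyson equation would give $g=1/(E-\Sigma)$, and hence $-\Im g=s|g|^2$. But $-\Im g=s\sum_r|G(r)|^2$, so $G(\mathbf k)$ would be constant, which is false.

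It follows that $B(\mathbf q)\ge cq^2$ in the whole zone. Since $\Re(-i\omega)\ge0$, we obtain

$$|\Gamma^0(\mathbf q)|\le\frac{c}{|\omega|+q^2}. \tag{20}$$

Expanding $B$ and using $\chi(\mathbf 0)\to\pi n_F/s$ gives, for $\omega,q\to0$,

$$\Phi(\mathbf q)=\frac{2\pi n_F\,[1+o(1)]}{-i\omega+Dq^2},\qquad D=\frac1{\pi n_F}\int_{\mathbf k}\Big(\frac{\partial\epsilon}{\partial k_1}\Big)^2(\Im G)^2>0. \tag{21}$$

### 4.2 The symmetric vertex

The function $S=\mathcal SK^{CPA}$ inherits Eq. (21). To find its vertex, we write $K^{CPA}=K^0+Y$, where $K^0=G_1(a-b)G_2(a'-b')$ is symmetric and

$$Y(ab|a'b')=\sum_{ij}G_1(a-i)G_2(a'-i)\,\Gamma^0(i-j)\,G_1(j-b)G_2(j-b').$$

For $d\ge3$ the bound (20) is integrable, so $\Gamma^0(i-j)$ is bounded uniformly in the sites and in $\omega$. Hence $|Y|\le ce^{-\kappa\ell}$ and $|Y^\times|\le ce^{-\kappa\ell^\times}$.

The sum $K^0+Y+Y^\times$ is symmetric and is left unchanged by $\mathcal S$. By linearity,

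$$S=K^0+Y+Y^\times-\mathcal SY^\times .$$

Equations (16) and (17) give $|\mathcal SY^\times|\le ce^{-\kappa\varrho}$. The last term thus decays exponentially in all relative coordinates, and its Fourier transform is bounded and analytic in the momenta. Removing the four external propagators only multiplies it by a trigonometric polynomial. The vertex of $S$ is therefore

$$\Gamma_{\mathbf k\mathbf k'}(\mathbf q)=\Gamma^0(\mathbf q)+\Gamma^0(\mathbf q+\mathbf k+\mathbf k')+C_{\mathbf k\mathbf k'}(\mathbf q), \tag{22}$$

$$C_{\mathbf k\mathbf k'}(\mathbf q)=-\frac{(\mathcal SY^\times)_{\mathbf k\mathbf k'}(\mathbf q)}{P_{\mathbf k}P_{\mathbf k'}},$$

where $C$ is analytic in the momenta and stays bounded as $\omega\to0$.

It remains to check that $S$ has an irreducible vertex, $\Lambda=\Gamma(1+P\Gamma)^{-1}$. At fixed $\mathbf q$ and $\omega\neq0$ the kernel $P\Gamma$ is bounded, hence Hilbert-Schmidt. The inverse exists unless the regularized Fredholm determinant of $1+P\Gamma$ vanishes.

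The above estimates hold locally uniformly for all $\Im\omega>0$. The determinant is therefore analytic there, and it is continuous up to small real $\omega\ne0$. For $\omega\to i\infty$ we have $G_{1,2}=O(|\omega|^{-1})$ and $\lambda=O(1)$. This gives $Y=O(|\omega|^{-4})e^{-\kappa\ell}$, $C=O(1)$ and $P\Gamma=O(|\omega|^{-2})$.

The determinant thus tends to one and is not identically zero. By the boundary uniqueness theorem for analytic functions, its real zeros near $\omega=0$ have measure zero. We arrive at the following result.

**Theorem 2.** *Let $d\ge3$ and let $E$ be regular. The function $\mathcal SK^{CPA}$ has the causal CPA self-energy, is electron-hole symmetric, and is conserving at all frequencies and momenta. Its vertex (22) contains the diffusion and the Cooper pole with a bounded remainder, and $\Phi$ has the full weight $2\pi n_F$. For every $\mathbf q$, the irreducible vertex exists for almost all small real $\omega$ and obeys Eq. (8).*

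This contradicts the assertion of Ref. [13] as stated. The argument given there keeps the Cooper pole as the only nonanalytic contribution to the Ward identity. To see what is left out, we subtract Eq. (7) for $K^{CPA}$ from Eq. (7) for $S$ at $\mathbf q=\mathbf 0$:

$$\int_{\mathbf k'}\big[\Gamma^0(\mathbf k+\mathbf k')+C_{\mathbf k\mathbf k'}(\mathbf 0)\big]P_{\mathbf k'}=0. \tag{23}$$

The remainder $C$ is smooth in the momenta, but it depends on frequency through momentum integrals of the Cooper pole. It cancels the nonanalytic contribution of that pole exactly. This is a counterpart, at arbitrary disorder strength, of the weak-disorder compensation of Refs. [6–8].

Equation (23) also shows that $d\ge3$ is necessary for a bounded remainder. For imaginary $\omega$ both $\Gamma^0$ and $P$ are positive, and in $d\le2$ the integral of the first term diverges as $\omega\to0$.

### 4.3 Freedom left in the density response

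The diffusion constant (21) has its Drude value only because we started from CPA. Let $\Phi'(\mathbf q)$ be any function with the lattice symmetry such that, at the given energies, $|\Phi'-\Phi|\le\text{const}\cdot q^2$. Define

$$K'_{\mathbf k\mathbf k'}=K^{CPA}_{\mathbf k\mathbf k'}+(\Phi'-\Phi)f_{\mathbf k}f_{\mathbf k'},\qquad f_{\mathbf k}=1+\frac{\omega\,\Delta\epsilon_{\mathbf k}}{\int_{\mathbf p}(\Delta\epsilon_{\mathbf p})^2}. \tag{24}$$

The denominator equals $2t^2\hat q^2$, where $\hat q^2=4\sum_\mu\sin^2(q_\mu/2)$. Thus $f=O(1/q)$, and the added kernel is bounded and admissible.

Since $\int_{\mathbf k}\Delta\epsilon_{\mathbf k}=0$, we have $\int_{\mathbf k}f_{\mathbf k}=1$ and $\int_{\mathbf k}f_{\mathbf k}(\omega-\Delta\epsilon_{\mathbf k})=0$. Hence $K'$ obeys Eq. (7) and has the correlation function $\Phi'$. By Theorem 1, the same is true of the symmetric function $\mathcal SK'$.

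We may take, for example, $\Phi'=(g_2-g_1)/[\omega+iD(\omega)\hat q^2]$ with any $D(\omega)$ for which the denominator has no zero. This includes the dynamical diffusion constant of the self-consistent theory of localization [5]. Causality of the self-energy, the Ward identity and electron-hole symmetry thus fix the weight of the diffusion pole, but they do not determine $D(\omega)$.

## 5 Beyond single-site scatterings

### 5.1 Cluster approximations from free random variables

We now construct conserving input functions of increasing accuracy. Neu and Speicher [18] showed that the one- and two-particle functions of CPA are exact when the site potentials are free, rather than independent, random variables. We apply their idea to clusters.

Divide the lattice into cubes of side $L$. Within each cube the potentials commute and have their true joint distribution. Different cubes are joined by the free product [19]. This is an operator algebra with a positive normalized trace $\tau$, which reproduces the average within each cube and satisfies

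$$\tau(u_1u_2\cdots u_m)=0 \tag{25}$$

whenever each $u_i$ has zero mean and belongs to one cube, with consecutive cubes different.

Then $H=W+V$ is a bounded self-adjoint matrix with operator entries. From its resolvent we define

$$G_L(a-b)=\overline{\tau(\mathbb G_{ab})},\qquad K_L(ab|a'b')=\overline{\tau\big(\mathbb G_{ab}(z_1)\mathbb G_{b'a'}(z_2)\big)},\qquad S_L=\mathcal SK_L. \tag{26}$$

The bar averages over the $L^d$ positions of the partition, as in the usual periodization of cluster Green functions [20].

These functions are obtained from a finite impurity problem. Choose a cluster coherent potential for which the T matrix of one cube has zero mean. This is the molecular CPA [9]. For large $|z|$ the multiple-scattering series converges, and each scattering term is a product of T matrices with consecutive cubes different. By Eq. (25) all these terms average to zero, and in the product of two series only the ladder survives. Before the average over partitions, Eq. (26) therefore gives the molecular CPA propagator and its ladder vertex, continued analytically from large $|z|$.

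### 5.2 Consistency and convergence

*Admissibility.* The average over partitions restores the space group. Reading products backwards fixes each $V_i$ and preserves $\tau$, because the cube algebras are commutative and Eq. (25) is invariant under reversal. It maps $\mathbb G_{ab}$ to $\mathbb G_{ba}$, as the expansion in $1/z$ shows. Together with the cyclicity of $\tau$, this proves Eq. (2) for $K_L$.

*Conservation.* The derivation of Eq. (6) did not reorder any factors, so it holds for noncommuting potentials. Being linear, Eq. (6) survives the average over partitions.

*Causality.* We use the Combes-Thomas bound [21]. It states that $\|\mathbb G_{ab}(z)\|\le ce^{-\kappa|a-b|}$ for $|\Im z|\ge\eta$, with constants depending only on $d,t,\eta$. Its proof needs only that the potential is self-adjoint and diagonal in the site index. It applies to the true model, to the free model and to an isolated cube.

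For a normalized lattice vector $\psi$, the function $h(z)=\langle\psi|G_L(z)|\psi\rangle$ is the Stieltjes transform of a probability measure supported in $[-\|H\|,\|H\|]$. For $\Im z>0$ it therefore obeys

$$-\Im h\ge\Im z\,|h|^2,\qquad -\Im h\ge\frac{\Im z}{(|z|+\|H\|)^2}.$$

Taking plane waves on growing boxes, we obtain the same inequalities for $G_L(\mathbf k,z)$. Hence $\Sigma_L=z-\epsilon_{\mathbf k}-1/G_L$ is analytic in the upper half-plane and satisfies $\Im\Sigma_L\le0$.

*Non-negative conductivity.* Let $A$ be a finite Hermitian combination of densities and bond currents. For $\Im z,\Im z'>0$,

$$\tau\,\mathrm{Tr}\big[A\,\Im\mathbb G(z)\,A\,\Im\mathbb G(z')\big]\ge0, \tag{27}$$

since $-\Im\mathbb G$ is positive and $\tau\,\mathrm{Tr}$ is a trace. After the average over partitions, this expression involves $K_L$ only through the vertices (5). It has the same value for $S_L$. The Kubo-Greenwood conductivity is a limit of such expressions with positive weights, so it is non-negative.

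*Convergence.* Let $|\Im z_{1,2}|\ge\eta$. Suppose the four sites lie in one cube, at distance $R$ from its complement. We cut the bonds leaving the cube. By the resolvent identity and the Combes-Thomas bound, this changes each resolvent element by at most $ce^{-\kappa R}$, in both the true and the free model. On the isolated cube the two models coincide. Their two-particle functions thus differ by at most $ce^{-\kappa R}$.

Each value of $R$ occurs for at most a fraction $2d/L$ of the partitions. The partitions that separate the four sites make up at most a fraction $d\varrho/L$, and for them the difference is at most $2/\eta^2$. Summing these contributions gives $|K_L-K^{ex}|\le c(1+\varrho)/L$. The same argument applies to $G_L$. Theorem 1 now yields our last result.

**Theorem 3.** *For every $L\ge1$, every dimension and every bounded disorder distribution, the approximation $(G_L,S_L)$ has the full lattice symmetry, a causal self-energy and non-negative conductivity. It is conserving and electron-hole symmetric. For $L=1$ it is the symmetrized CPA of Sec. 4. For $|\Im z_{1,2}|\ge\eta$,*

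$$|G_L(r)-G^{ex}(r)|\le\frac{c\,(1+|r|)}{L},\qquad |S_L-K^{ex}|(ab|a'b')\le\frac{c\,(1+\varrho)}{L}, \tag{28}$$

*where $c$ depends only on $d$, $t$ and $\eta$.*

## 6 Conclusions

Charge conservation constrains the two-particle Green function only through its density and current vertices. Keeping these vertices while imposing electron-hole symmetry leads to independent four-site problems, and reciprocity and the lattice reflections make each of them solvable. The choice between the Ward identity and electron-hole symmetry, left open in Ref. [1], therefore need not be made.

Already with the CPA self-energy, the diffusion and Cooper poles coexist at full weight with the dynamical Ward identity. Cluster coherent potentials extend this solution to a convergent sequence in which causality, conservation, symmetry and non-negativity of the conductivity hold at every step.

The symmetrized vertex is not a sum over a class of skeleton diagrams, nor is it derived from a generating functional. This is why it does not conflict with the results of Ref. [15]. By construction it leaves the transport coefficients unchanged, so localization corrections must come from the conserving input.

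Several questions remain open. We have not shown that the full four-site function is a positive semidefinite covariance. For $L>1$ we have not proved the existence of a diffusion pole, and the bounds (28) are not uniform up to the real axis. The proof also uses nearest-neighbor hopping and elastic scattering, so the corresponding problem for correlated Fermi liquids is not settled here.
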